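\documentclass[12pt]{amsart}

\usepackage{amssymb}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\scr}[1]{\mathcal{#1}}
\newcommand{\cl}[1]{\overline{#1}}
\newcommand{\es}{\varnothing}
\newcommand{\sse}{\subseteq}
\newcommand{\pct}{\operatorname{pct}}
\def\arh{Arhangel'ski\u{\i}}

\begin{document}

\title[A short proof of a theorem of Bella and Carlson]{A short proof of a theorem of Bella and Carlson on the weak Lindel\"of degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bella and Carlson proved that if a Hausdorff space $X$ satisfies $wL(X)t(X)\leq\kappa$ and has a $\pi$-base of sets of size at most $2^\kappa$, then every cover of $X$ by compact sets of character at most $\kappa$ has a subfamily of size at most $2^\kappa$ with $\theta$-dense union. We give a short, self-contained proof, in which one open set is chosen at each step and the pressing down lemma does the counting.

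The proof needs only that the members of the $\pi$-base have density at most $2^\kappa$. With this weaker hypothesis, the bound $|X|\leq 2^{wL(X)t(X)}$ for locally compact power homogeneous spaces follows without the two lemmas on product spaces used in the original proof.
\end{abstract}

\maketitle

\section{Introduction.}

A space $X$ has \emph{weak Lindel\"of degree} $wL(X)\leq\kappa$ if each open cover of $X$ has a subfamily of size at most $\kappa$ with dense union. Bell, Ginsburg, and Woods~\cite{BGW} proved that $|X|\leq 2^{wL(X)\chi(X)}$ for normal spaces, and showed that this can fail for Hausdorff spaces. Dow and Porter~\cite{DP} obtained the same bound for spaces whose isolated points are dense. Bella and Carlson~\cite{BC} extended it to several further classes by means of a single covering theorem, the one stated in the abstract. It is Theorem~2.1 in the preprint of~\cite{BC}, whose numbering we follow, and Theorem~2.3 in the journal version.

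Their proof, adapted from~\cite{Car13}, is a closing-off argument that relies on a lemma from~\cite{CPR}. At each successor stage it runs through all $\kappa$-sized families of the neighborhoods collected so far, and adds a witness for every family whose union is not dense. Later relatives of the theorem in~\cite{BCG}, \cite{Car21}, and~\cite{Gia} are proved by the same scheme. Bella and Spadaro~\cite[Lemma~6]{BS} prove a related bound on the $\theta$-density with an elementary submodel. Bella, Carlson, and Gotchev~\cite{BCG} showed that the bound for locally compact power homogeneous spaces can be reached without the covering theorem. We know of no simplification of the proof of the covering theorem itself.

In \S2 we prove it without enumerating families of neighborhoods or choosing witnesses for them. If the theorem fails, one can keep picking members $B_\alpha$ of the $\pi$-base, each far from the earlier ones. For stationarily many $\alpha$, the weak Lindel\"of degree gives an open set $V_\alpha$ that misses $B_\alpha$ and meets every earlier $B_\beta$. These sets are therefore distinct, and pressing down shows that there are too few of them. The only result quoted in the proof is Fodor's lemma.

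Two ingredients come from earlier work. Lemma~\ref{cover} is the form of~\cite[Lemma~3.5]{CPR} used in~\cite{BC}, and we prove it by the familiar counting of traces, as in~\cite{BCam}. The idea of applying $wL(X)$ to the closure of a union of small open sets is that of~\cite{BC}. Pressing down is of course a standard set-theoretic tool; what we contribute is the arrangement of the proof around it.

In \S3 we use the density form of the theorem to shorten the application to power homogeneous spaces. Undefined terms can be found in~\cite{Eng} and~\cite{Juh}. Cardinal functions take infinite values, and members of a $\pi$-base are non-empty open sets. \emph{Throughout, ``space'' means Hausdorff space.}

\section{A pressing-down argument involving the weak Lindel\"of degree.}

A set $D\sse X$ is \emph{$\theta$-dense} if it meets the closure of every non-empty open set; equivalently, $cl_\theta D=X$. The least size of such a set is $d_\theta(X)$.

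Fix an infinite cardinal $\kappa$ and put $\lambda=2^\kappa$, so that $\lambda^\kappa=\lambda$. Let
$$E=\{\alpha<\lambda^+:\operatorname{cf}\alpha=\kappa^+\}.$$
This set is stationary in $\lambda^+$. Hence, by Fodor's lemma~\cite[Theorem~8.7]{Jech}, every function $f:E\to\lambda^+$ with $f(\alpha)<\alpha$ for all $\alpha\in E$ is constant on a set of size $\lambda^+$.

Let $\scr{C}$ be a cover of a space $X$ by compact sets $C$ with $\chi(C,X)\leq\kappa$. For each $C\in\scr{C}$ fix a base $\scr{U}_C$ of open neighborhoods of $C$ with $|\scr{U}_C|\leq\kappa$. Then
\begin{itemize}
\item[(a)] $C=\bigcap\{\cl{U}:U\in\scr{U}_C\}$;
\item[(b)] if $C\cap\cl{B}=\es$, then some $U\in\scr{U}_C$ misses $B$.
\end{itemize}
Here (a) holds because a compact set and a point outside it have disjoint neighborhoods, and (b) holds because $\scr{U}_C$ is a base at $C$.

\begin{lemma}\label{cover}
If $t(X)\leq\kappa$, $Y\sse X$, and $d(Y)\leq\lambda$, then $\cl{Y}$ is covered by at most $\lambda$ members of $\scr{C}$.
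\end{lemma}

\begin{proof}
Let $D$ be dense in $Y$ with $|D|\leq\lambda$. There are at most $\lambda^\kappa=\lambda$ sets of the form $\bigcap_{\xi<\kappa}\cl{S_\xi}$ with each $S_\xi\in[D]^{\leq\kappa}$. For each such set that is contained in a member of $\scr{C}$, select one member containing it. Given $x\in\cl{Y}$, take $C\in\scr{C}$ with $x\in C$ and $S\in[D]^{\leq\kappa}$ with $x\in\cl{S}$. By (a),
$$x\in\bigcap\{\cl{S\cap U}:U\in\scr{U}_C\}\sse C,$$
so $x$ lies in a selected member.
\end{proof}

Since $d(B)\leq\lambda$ whenever $|B|\leq\lambda$, the next statement contains the theorem of Bella and Carlson.

\begin{theorem}\label{main}
Suppose that $wL(X)t(X)\leq\kappa$ and that $X$ has a $\pi$-base $\scr{B}$ with $d(B)\leq 2^\kappa$ for all $B\in\scr{B}$. Then every cover $\scr{C}$ of $X$ by compact sets of character at most $\kappa$ has a subfamily of size at most $2^\kappa$ whose union is $\theta$-dense.
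\end{theorem}

\begin{proof}
Suppose not. For $\alpha<\lambda^+$ choose recursively $\scr{C}_\alpha\in[\scr{C}]^{\leq\lambda}$ and then $B_\alpha\in\scr{B}$ so that, with $A_\alpha=\bigcup_{\beta<\alpha}B_\beta$,
\begin{enumerate}
\item $\scr{C}_\alpha$ covers $\cl{A_\alpha}$ and includes every earlier $\scr{C}_\beta$;
\item $\cl{B_\alpha}$ misses $\bigcup\scr{C}_\alpha$.
\end{enumerate}
Lemma~\ref{cover} allows (1), since $d(A_\alpha)\leq\lambda$, and (2) is possible because $\bigcup\scr{C}_\alpha$ is not $\theta$-dense. Put $\scr{U}_\alpha=\bigcup\{\scr{U}_C:C\in\scr{C}_\alpha\}$. These families increase with $\alpha$ and have size at most $\lambda$.

Let $\alpha\in E$. As $t(X)\leq\kappa<\operatorname{cf}\alpha$, each point of $\cl{A_\alpha}$ lies in $\cl{A_\beta}$ for some $\beta<\alpha$. By (1), (2), and (b), it then lies in a member of $\scr{U}_\beta$ that misses $B_\alpha$. These members and $X\setminus\cl{A_\alpha}$ form an open cover of $X$. As $wL(X)\leq\kappa$, at most $\kappa$ of them have a union $V_\alpha$ such that $V_\alpha\cup(X\setminus\cl{A_\alpha})$ is dense. Thus
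$$V_\alpha\cap B_\alpha=\es,\qquad V_\alpha\cap B_\beta\neq\es\quad\text{for all }\beta<\alpha.$$
In particular, the sets $V_\alpha$, $\alpha\in E$, are pairwise distinct.

Since $\operatorname{cf}\alpha>\kappa$, the sets making up $V_\alpha$ all belong to $\scr{U}_{f(\alpha)}$ for a single $f(\alpha)<\alpha$. By Fodor's lemma, $f$ takes some value $\gamma$ at $\lambda^+$ points. But $\scr{U}_\gamma$ has at most $\lambda^\kappa=\lambda$ subfamilies of size at most $\kappa$, a contradiction.
\end{proof}

This completes the proof of the main result, and the rest of the note gives applications. The first shows that Theorem~\ref{main} contains \arh's inequality $|Z|\leq 2^{L(Z)\chi(Z)}$~\cite{Arh}, which is the case of a cover by singletons. The statement is known: see Pytkeev~\cite{Pyt} for compact spaces and~\cite{CPR} in general.

\begin{corollary}\label{lind}
If $L(Z)t(Z)\leq\kappa$, then every cover $\scr{G}$ of $Z$ by compact sets of character at most $\kappa$ has a subcover of size at most $2^\kappa$.
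\end{corollary}

\begin{proof}
Let $X=Z\times\{0,1\}$ be the Alexandroff duplicate of $Z$. The points $(z,1)$ are isolated, and the basic neighborhoods of $(z,0)$ are the sets $(U\times\{0,1\})\setminus\{(z,1)\}$ with $U$ an open neighborhood of $z$. The space $X$ is Hausdorff, its isolated points are dense, and $L(X)t(X)\leq\kappa$. For $G\in\scr{G}$ the set $G\times\{0,1\}$ is compact, and the sets $U\times\{0,1\}$, with $U$ from a base at $G$, form a base at it.

By Theorem~\ref{main}, at most $2^\kappa$ of the sets $G\times\{0,1\}$ have a $\theta$-dense union. A $\theta$-dense set contains every isolated point, so the corresponding sets $G$ cover $Z$.
\end{proof}

A space is \emph{quasiregular} if each non-empty open set contains the closure of a non-empty open set. In such a space every $\theta$-dense set is dense.

\begin{corollary}[\cite{BC}]\label{points}
Let $\kappa=wL(X)\chi(X)$, and suppose that $X$ has a $\pi$-base of sets of size at most $2^\kappa$. Then $d_\theta(X)\leq 2^\kappa$, and $|X|\leq 2^\kappa$ if $X$ is quasiregular. In particular, every locally compact space satisfies $|X|\leq 2^{wL(X)\psi(X)}$.
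\end{corollary}

\begin{proof}
Apply Theorem~\ref{main} to the cover by singletons. If $X$ is quasiregular, this gives $d(X)\leq 2^\kappa$, and Lemma~\ref{cover} with $Y=X$ gives $|X|\leq 2^\kappa$. A locally compact space is regular and satisfies $\chi(X)=\psi(X)$, and its compact subsets have size at most $2^\kappa$ by Corollary~\ref{lind}.
\end{proof}

The proofs of Lemma~\ref{cover} and Theorem~\ref{main} use compactness and character only through (a) and (b), and use (b) only for $B\in\scr{B}$. Both results therefore hold for any cover $\scr{C}$ equipped with families $\scr{U}_C$, of at most $\kappa$ open sets containing $C$, that satisfy these two conditions. This also removes the need for the separate closing-off arguments of~\cite[Theorem~2.7]{BC} and of its extensions in~\cite{BCG} and~\cite{Gia}. The following form is due to Carlson and appears in~\cite{Gia}.

\begin{corollary}
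If $X$ is quasiregular and has a $\pi$-base $\scr{B}$ whose members have H-closed closures, then $|X|\leq 2^{wL(X)t(X)\psi_c(X)}$.
\end{corollary}

\begin{proof}
Let $\kappa=wL(X)t(X)\psi_c(X)$. An H-closed space $Z$ satisfies $|Z|\leq 2^{\psi_c(Z)}$ by~\cite[Corollary~2.3]{DP}, so $|B|\leq 2^\kappa$ for $B\in\scr{B}$. For each $x\in X$ choose a family $\scr{U}_{\{x\}}$ of at most $\kappa$ open neighborhoods of $x$ that satisfies (a) and is closed under finite intersections.

If $B\in\scr{B}$ and $x\notin\cl{B}$, then the sets $X\setminus\cl{U}$, $U\in\scr{U}_{\{x\}}$, cover the H-closed space $\cl{B}$. Finitely many of them cover a dense subset of $\cl{B}$, and the intersection of the corresponding sets $U$ misses $B$. So (b) holds, and we conclude as in Corollary~\ref{points}.
\end{proof}

\section{Power homogeneity.}

A space is \emph{power homogeneous} if some power of it is homogeneous. We write $\pct(X)\leq\kappa$ if $X$ has a cover by compact sets of character at most $\kappa$. For a power homogeneous space $X$ with $t(X)\pct(X)\leq\kappa$ we quote three known facts, all of which are also used in~\cite{BC}.
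\begin{itemize}
\item[(i)] $\pi\chi(X)\leq\kappa$. This is the usual extension of \v{S}apirovski\u{\i}'s inequality $\pi\chi\leq t$ for compact spaces.
\item[(ii)] $X$ has a cover $\scr{C}$ by compact sets of character at most $\kappa$ such that each $C\in\scr{C}$ is contained in $\cl{H_C}$ for some $H_C\in[X]^{\leq\kappa}$. See \cite[Lemma~3.1 and Proposition~3.2]{Car13}, which rest on~\cite[Corollary~2.9]{AMR}.
\item[(iii)] $|X|\leq d(X)^{\pi\chi(X)}$, by~\cite[Theorem~3.4]{Rid}.
\end{itemize}

To apply their covering theorem, Bella and Carlson had to bound the \emph{cardinality} of small open sets. For this they proved a local version of (iii), in Lemmas~3.3 and~3.4 of~\cite{BC}, and the later proof in~\cite{BCG} depends on that work as well. Theorem~\ref{main} asks only for a bound on the \emph{density}, so the local version is not needed. We obtain the quasiregular case of~\cite[Corollary~3.6]{BC} as follows.

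\begin{theorem}\label{ph}
Let $X$ be quasiregular and power homogeneous, with a $\pi$-base $\scr{B}$ whose members have Lindel\"of closures. Then $|X|\leq 2^{wL(X)t(X)\pct(X)}$.
\end{theorem}

\begin{proof}
Let $\kappa=wL(X)t(X)\pct(X)$, and take $\scr{C}$ and the sets $H_C$ from (ii). Let $B\in\scr{B}$. The sets $C\cap\cl{B}$ are compact and have character at most $\kappa$ in $\cl{B}$, so by Corollary~\ref{lind} at most $2^\kappa$ of them cover $\cl{B}$. The union $D$ of the corresponding sets $H_C$ satisfies $|D|\leq 2^\kappa$ and $B\sse\cl{D}$. As $B$ is open, $D\cap B$ is dense in $B$. Hence $d(B)\leq 2^\kappa$.

Theorem~\ref{main} now gives $\scr{C}'\in[\scr{C}]^{\leq 2^\kappa}$ whose union is $\theta$-dense, and hence dense. Then $\bigcup\{H_C:C\in\scr{C}'\}$ is dense too, so $d(X)\leq 2^\kappa$. By (i) and (iii), $|X|\leq(2^\kappa)^\kappa=2^\kappa$.
\end{proof}

\begin{corollary}[\cite{BC}]
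Every locally compact power homogeneous space satisfies $|X|\leq 2^{wL(X)t(X)}$.
\end{corollary}

\begin{proof}
Such a space is regular, has a base of open sets with compact closures, and satisfies $\pct(X)=\aleph_0$. Apply Theorem~\ref{ph}.
\end{proof}

\end{document}
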